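\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\title{On the optimal rate of convergence to equilibrium\\ for stochastic vortices with arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ stochastic point vortices in the plane, in self-similar variables, with viscosity $\nu$ and vorticities of arbitrary signs bounded by $M\nu/n$. The dynamics is singular and not reversible, and its invariant measure is not explicit. We prove that the semi-group is hypercontractive and that the relative entropy with respect to the invariant measure decays exponentially, with constants which depend only on $M$. No smallness of $M$ is required. As $n\to\infty$, the best exponential rate converges to $1$, which is the rate found by Fontbona and Jourdain for equal vorticities. As a consequence, the system exhibits a cutoff at time $\ln n$. We also show that the invariant measure and the Gaussian measure are within a bounded R\'enyi divergence of each other, uniformly in $n$.
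\end{abstract}

\section{Introduction}
This paper deals with the system of $n$ stochastic vortices
\begin{equation}\label{sysX}
dX^i_t=\sqrt{2\nu}\,dW^i_t+\sum_{j\neq i}a_jK(X^i_t-X^j_t)\,dt,\qquad 1\le i\le n .
\end{equation}
Here $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot and Savart kernel, the $W^i$ are independent planar Brownian motions and the vorticities $a_i$ are real numbers. Osada \cite{O2} proved that from each point of $\mathcal Z=\{z\in\R^{2n}:z_i\ne z_j\text{ for }i\ne j\}$ there is a unique solution, and that it never leaves $\mathcal Z$. When the $a_i$ are of order $1/n$, the measure $\sum_ia_i\delta_{X^i_t}$ approximates the vorticity of a solution of the two-dimensional Navier--Stokes equation \cite{FHM,JW,FW}.

Gallay and Wayne \cite{GW} showed that an integrable vorticity, whatever its size and its sign, approaches a Gaussian profile in self-similar variables. For the particles, the corresponding change of variables $Z_t=e^{-t/2}X_{e^t-1}$ leads to
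\begin{equation}\label{sysZ}
dZ^i_t=\sqrt{2\nu}\,dB^i_t+\Big(\sum_{j\neq i}a_jK(Z^i_t-Z^j_t)-\frac{Z^i_t}{2}\Big)dt,\qquad 1\le i\le n,
\end{equation}
with independent Brownian motions $B^i$. Fontbona and Jourdain \cite{FJ} initiated the study of this process. They proved exponential ergodicity for vorticities of one sign, with constants depending on $n$, and they analysed the case $n=2$. For \emph{equal} vorticities they obtained much more: the Gaussian law $\gamma=\mathcal N(0,2\nu I_{2n})$ is invariant, and the relative entropy decays like $e^{-t}$ for every $n$ and $\nu$. They left open the case of general signs, which is the one needed to approximate a general flow.

For a fixed $n$, ergodicity can be derived from the heat kernel bounds of \cite{O1} and Harris' theorem. The constants then deteriorate with the dimension, and nothing is learnt in the regime where \eqref{sysX} describes a fluid. Our aim is to extend to arbitrary signs the rate of \cite{FJ} which does not depend on $n$.

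Later work on vortices has mostly concerned propagation of chaos. Estimates uniform in time are proved for equal vorticities in \cite{GLM} on the torus and in \cite{MRW} on the plane (see also \cite{RS}). For general vorticities on the plane, the bound of \cite{FW} grows polynomially in time. Such results compare the system with a product measure, up to an error which does not vanish as $t\to\infty$, so they give no rate of convergence to its own equilibrium. Spectral gaps uniform in $n$ are known for several reversible systems with an explicit Gibbs measure, regular \cite{GLWZ} or singular \cite{BM,BKM,Suz}. The criteria of \cite{MW} for non-reversible diffusions are perturbative and concern regular drifts. To our knowledge, no rate independent of $n$ was available for \eqref{sysZ} with unequal vorticities.

The paper is organized as follows. Section \ref{secmain} states our result: if $n|a_i|\le M\nu$, the entropy decays at a rate depending only on $M$, and the best rate tends to $1$ as $n\to\infty$. It is reduced there to two propositions. The first is an entropy estimate for a controlled version of \eqref{sysZ}, proved in Section \ref{secent}. The Gaussian law fails to be invariant only through the correlation between the positions and the vorticities. This correlation is transported by the flow like a scalar with zero mean, so it is forgotten however strong the flow is. The second proposition identifies the asymptotic rate and is proved in Section \ref{secrate}. There we approximate the system by one with finitely many species, and treat separately the functions which are symmetric within each species and the others.

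Several tools are borrowed. The representation of $K$ as the divergence of a bounded matrix is due to Osada \cite{O1}. Its combination with exponential laws of large numbers comes from \cite{JW}, and the control of close encounters by the dissipation is in the spirit of \cite{FHM}. The skew-symmetry of the linearized equation was found in \cite{GW}. Other sources are indicated where they are used.

\subsection*{Notation}
\begin{itemize}
\item We identify measures with their densities and write $\rho(g)=\int g\,d\rho$. The standard Gaussian density on $\R^2$ is $G$. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\dv_GF=\nabla\cdot F-x\cdot F$. The relative entropy $H(\rho|\rho')$ satisfies
\begin{equation}\label{ent}
\rho(g)\le H(\rho|\rho')+\ln\rho'(e^g).
\end{equation}
\item Let $\zeta:\R_+\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $\eps\in(0,1]$ we put
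$$K_\eps(x)=\zeta(|x|/\eps)K(x),\qquad V_\eps(x)=K(x)\otimes\frac{x}{|x|}\int_0^{|x|}\zeta(r/\eps)\,dr .$$
The kernel $K_\eps$ is odd, divergence free and orthogonal to $x$. Moreover $K_\eps=\nabla\cdot V_\eps$ (row by row) and $|V_\eps|\le1/(2\pi)$. We also fix a smooth $\chi:\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\item The letters $C$ and $c$ denote large and small positive constants. They depend on $M$ and on the parameters indicated, but never on $n$, on the vorticities or on $\eps$.
\end{itemize}

\section{Case of vorticities with arbitrary signs}\label{secmain}
Let $(P_t)$ be the semi-group of \eqref{sysZ} on $\mathcal Z$. Throughout the paper we assume that
$$n\max_i|a_i|\le M\nu ,$$
where $M>0$ is arbitrary and plays the role of a Reynolds number.

\begin{thm}\label{main}
The system \eqref{sysZ} has a unique invariant probability measure $p_\infty$.
\begin{enumerate}
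\item[(i)] There are $\theta,C>0$ depending only on $M$ such that
$$\int (p_\infty/\gamma)^{1+\theta}\,d\gamma+\int(\gamma/p_\infty)^{\theta}\,d\gamma\le C .$$
\item[(ii)] There are $\lambda,C>0$ depending only on $M$ such that, for all $n$, all $t\ge0$ and every initial law $\rho$,
\begin{gather}
H(\rho P_t|p_\infty)\le Ce^{-\lambda t}H(\rho|p_\infty),\label{decay}\\
\|P_t\|_{L^2(p_\infty)\to L^q(p_\infty)}\le1\quad\text{if }\ 2\le q\le e^{\lambda t}/C .\label{hyper}
\end{gather}
\item[(iii)] For every $\lambda<1$ there are $n_0$ and $C$, depending only on $\lambda$ and $M$, such that \eqref{decay} and \eqref{hyper} hold for all $n\ge n_0$. They never hold with $\lambda>1$.
\end{enumerate}
\end{thm}

In the original variables this gives the following statement.

\begin{cor}\label{cor}
Let $\rho^x_s$ be the law at time $s$ of \eqref{sysX} started from $x\in\mathcal Z$. With $\lambda$ and $n$ as in (ii) or (iii), for $s\ge2$,
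$$H\Big(\rho^x_s\,\Big|\,(1+s)^{-n}p_\infty\big(\cdot/\sqrt{1+s}\big)\Big)\le C\,\frac{n+|x|^2/\nu}{(1+s)^\lambda}.$$
Let $d_n(t)\in[0,1]$ be the supremum of $\|P_t(z,\cdot)-p_\infty\|_{TV}$ over $z\in\mathcal Z$ with $|z|^2\le\nu n$. For $\kappa\in(0,1)$, as $n\to\infty$,
$$d_n((1-\kappa)\ln n)\to1\qquad\text{and}\qquad d_n((1+\kappa)\ln n)\to0 .$$
\end{cor}

\begin{rem}
The system is not a small perturbation of the Ornstein--Uhlenbeck process. The measure $p_\infty$ need not approach $\gamma$ as $n\to\infty$, and (i) is false in general for $\theta=1$ (Remark \ref{remvar}). Unlike the estimate of \cite{FJ}, \eqref{decay} carries a prefactor $C$. We do not prove a logarithmic Sobolev inequality for $p_\infty$.
\end{rem}

\subsection{The regularized system}
Dividing $Z$ by $\sqrt{2\nu}$, we assume that $\nu=\frac12$, so that $\gamma=G^{\otimes n}$. We set $m_j=na_j\in[-M,M]$. Except in Subsection \ref{subend}, $Z$ and $P_t$ now refer to the generator
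$$L=\tfrac12(\Delta-z\cdot\nabla)+b\cdot\nabla,\qquad b_i(z)=\frac1n\sum_{j}m_jK_\eps(z_i-z_j).$$
All statements are meant for $\eps\le\eps_0$, where $\eps_0>0$ depends on the same parameters as the constants. For $\rho=f\gamma$ we write $H(\rho)=H(\rho|\gamma)$ and $I(\rho)=\rho(|\nabla\ln f|^2)$, so that $H\le I/2$ by \cite{Gross}. With $U(z)=b(z)\cdot z$, one has $\gamma(b\cdot\nabla g)=\gamma(gU)$.

A law $f\gamma$ is called admissible if $f\in C_b^\infty$ and $\inf f>0$. A control is a vector field $\beta_t(z)$ on $[0,T]\times\R^{2n}$ which is continuous and bounded together with all its space derivatives. Let $\rho_t=f_t\gamma$ be the law at time $t$ of the diffusion with generator $L+\beta_t\cdot\nabla$, started from an admissible law. We write
$$H_t=H(\rho_t),\qquad I_t=I(\rho_t),\qquad \cC=\frac12\int_0^T\rho_t(|\beta_t|^2)\,dt .$$
The drift is a smooth bounded perturbation of $-z/2$, so the usual computation is legitimate and gives
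\begin{equation}\label{dH}
H_t'=-\tfrac12I_t+\rho_t(U)+\rho_t(\beta_t\cdot\nabla\ln f_t).
\end{equation}
The main estimate is the following. Its proof is postponed to Section \ref{secent}.

\begin{prop}\label{key}
(a) If $I(\rho)<\infty$, then $|\rho(U)|\le C\sqrt{I(\rho)(H(\rho)+1)}$.

(b) For every $\lambda\in(0,1)$, every $T\geq0$, every admissible initial law and every control,
$$H_T\le C_\lambda\big(e^{-\lambda T}H_0+\cC+1\big).$$
\end{prop}

By \eqref{dH}, part (a) and Gronwall's lemma,
\begin{equation}\label{loc}
H_t'\le-\tfrac14I_t+C\big(H_t+1+\rho_t(|\beta_t|^2)\big),\qquad H_t+\int_0^tI_s\,ds\le C_t(H_0+\cC+1).
\end{equation}

\subsection{Convergence to equilibrium}
\begin{prop}\label{gap}
There is an invariant probability measure $\mu$ with $I(\mu)\le C$, and there are $\theta\in(0,\frac12)$ and $p\ge2$ depending only on $M$, such that
\begin{equation}\label{comp}
c\|g\|_{L^\theta(\gamma)}\le\mu(g)\le C\|g\|_{L^p(\gamma)}\qquad\text{for all } g\ge0 .
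\end{equation}
Denote by $\|\cdot\|_q$ the norm of $L^q(\mu)$ and set $N(t)=\|P_t-\mu\|_{2\to2}$. For every $\lambda\in(0,1)$,
\begin{gather}
\|P_t\|_{2\to q}\le C_\lambda\quad\text{if }\ 2\le q\le e^{\lambda t}/C_\lambda,\label{hb}\\
N(t)+\|\gamma P_t-\mu\|_{TV}\le Ce^{-ct}.\label{mix}
\end{gather}
\end{prop}

\begin{proof}
\emph{Upper bound.} We use the control representation of \cite{BD}. Let $g\in C_b^\infty$ with $\inf g>0$, and let $q=e^{\lambda T}$. Take $\beta_t=\nabla\ln P_{T-t}g$ and $\rho_0$ proportional to $(P_Tg)^q\gamma$. By It\^o's formula,
$$\rho_T(\ln g)=\rho_0(\ln P_Tg)+\cC=\ln\|P_Tg\|_{L^q(\gamma)}+H_0/q+\cC .$$
Let $p_\lambda=\max(2,C_\lambda)$, with the constant of Proposition \ref{key}(b). By \eqref{ent}, the left-hand side is at most
$$\ln\|g\|_{L^{p_\lambda}(\gamma)}+H_T/p_\lambda\le\ln\|g\|_{L^{p_\lambda}(\gamma)}+H_0/q+\cC+1 .$$
Hence, by approximation, for every bounded measurable $g$,
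\begin{equation}\label{up}
\|P_Tg\|_{L^q(\gamma)}\le e\,\|g\|_{L^{p_\lambda}(\gamma)},\qquad q=e^{\lambda T}.
\end{equation}
Let $p=p_{1/2}$, with conjugate exponent $p'$. The measures $\frac1T\int_0^T\gamma P_t\,dt$ have densities bounded by $e$ in $L^{p'}(\gamma)$. A weak limit point $\mu=f\gamma$ is invariant and satisfies the upper bound in \eqref{comp}. Since $H(\gamma P_t)\le C$, \eqref{loc} gives $\frac1T\int_0^TI(\gamma P_t)dt\le C$. The functional $I$ is convex and lower semi-continuous, so $I(\mu)\le C$.

\emph{Lower bound.} We adapt the reverse hypercontractivity of \cite{Bor}. Let $g$ be as above, $u=P_tg$, $r=r(t)=r_0(1-2t)$ for $t\in[0,1]$, and let $\rho$ be the probability measure proportional to $u^r\gamma$. The function $\ln\|u\|_{L^r(\gamma)}$ extends continuously across $r=0$, and for $r\ne0$,
$$\frac d{dt}\ln\|u\|_{L^r(\gamma)}=-\frac{2r_0}{r^2}H(\rho)+\frac{1-r}{2r^2}I(\rho)+\frac1r\rho(U).$$
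By Proposition \ref{key}(a), $|\rho(U)|\le A(I+\sqrt I)$ with $A=A(M)$. For $r_0=1/(6+4A)$ the derivative is therefore at least $I/(4r^2)-A\sqrt I/|r|\ge-A^2$. Thus $\|P_1g\|_{L^{-r_0}(\gamma)}\ge c\|g\|_{L^{r_0}(\gamma)}$. With $\theta=r_0/(1+r_0)$, the reverse H\"older inequality yields
\begin{equation}\label{low}
\gamma(h\,P_1g)\ge c\|h\|_{L^\theta(\gamma)}\|g\|_{L^\theta(\gamma)}\qquad\text{for all }g,h\ge0 .
\end{equation}
Since $\|f\|_{L^{p'}(\gamma)}\le e$, interpolation gives $\|f1_E\|_{L^\theta(\gamma)}\ge c\mu(E)^C$ for every set $E$. Taking $h=f$ in \eqref{low} completes the proof of \eqref{comp}. Taking $h=f1_E$, $g=1_{E'}$ and using \eqref{comp}, we get
\begin{equation}\label{pos}
\mu(1_EP_11_{E'})\ge c\,\mu(E)^C\mu(E')^C .
\end{equation}

\emph{Proof of \eqref{hb}.} Applying \eqref{comp} to powers of $|g|$ and using \eqref{up}, we find $\|P_t\|_{p_\lambda/\theta\to q}\le C_\lambda$ for $1\le q\le e^{\lambda t}/p$. Interpolation with the contraction property in $L^1(\mu)$ shows that some $P_t$ maps $L^2$ into $L^{2+2s}$, with $s>0$. By Jensen's inequality it maps $L^k$ into $L^{k(1+s)}$ for all $k\ge2$. Iterating, we pass from $L^2$ to $L^{p_\lambda/\theta}$. All the times and norms involved depend only on $\lambda$ and $M$, and \eqref{hb} follows. From now on $t_1=t_1(M)$ is a time such that $\|P_{t_1}\|_{2\to4}\le C$.

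\emph{Proof of \eqref{mix}.} We argue as in \cite{Aida}. Let $\mu(g)=0$, $\|g\|_2=1$ and $h=P_{t_1}g$, and suppose that $\|h\|_2\ge\frac12$. As $\|h\|_4\le C$ and $\mu(h)=0$, there is $c_1>0$ such that both sets $E_\pm=\{\pm h\ge c_1\}$ have measure at least $c_1$. Then
$$\|h\|_2^2-\|P_1h\|_2^2=\mu\big(P_1h^2-(P_1h)^2\big)\ge c_1^2\,\mu\big(\min(P_11_{E_+},P_11_{E_-})\big).$$
One of the two functions realizes the minimum on a set of measure at least $\frac12$. By \eqref{pos} the right-hand side is at least $c$. Hence $N(t_1+1)\le1-c$ and $N(t)\le Ce^{-ct}$. Finally, for $|g|\le1$, \eqref{comp} and interpolation give
$$|\gamma(P_tg)-\mu(g)|\le C\|P_tg-\mu(g)\|_{1/\theta}\le CN(t)^{2\theta}.\qedhere$$
\end{proof}

The sharp rate comes from the next result, which is proved in Section \ref{secrate}.

\begin{prop}\label{sharp}
For every $T\ge0$, $\ \limsup_{n\to\infty}\sup_{m,\,\eps\le\eps_0}N(T)\le C(1+T)e^{-T/2}$, where $C$ and $\eps_0$ depend only on $M$.
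\end{prop}

\subsection{Proof of the main results}\label{subend}
\begin{proof}[Proof of Theorem \ref{main}]
We begin with the regularized system. By \eqref{mix}, $N(t)\le Ce^{-\lambda t/2}$ for some $\lambda=\lambda(M)\in(0,1)$. By Proposition \ref{sharp} and the submultiplicativity of $N$, the same holds for any $\lambda<1$ when $n\ge n_0(\lambda,M)$. We deduce \eqref{hyper} by a quantitative form of Glimm's argument \cite{Gl}.

Let $\mu(h)=0$ and $\|h\|_2=1$. For $2\le k\le e^{\lambda t}/C_\lambda$, define $t'\le t$ by $e^{\lambda t'}=C_\lambda k$. Then
$$\|P_th\|_k\le C_\lambda N(t-t')\le C'\sqrt k\,e^{-\lambda t/2}.$$
For an even $q\le e^{\lambda t}/C_\lambda$ and $s\in\R$, the bound $\binom qk\le(eq/k)^k$ gives
$$\|1+sP_th\|_q^q\le1+\sum_{k=2}^q\delta^kx_k,\qquad x_k=(qs^2/k)^{k/2},\quad\delta=eC'\sqrt q\,e^{-\lambda t/2}.$$
For odd $k$ one has $x_k\le2\sqrt{x_{k-1}x_{k+1}}\le x_{k-1}+x_{k+1}$, while $x_{2j}\le\binom{q/2}{j}s^{2j}$. If $\delta^2\le\frac13$, it follows that $\|1+sP_th\|_q^q\le(1+s^2)^{q/2}=\|1+sh\|_2^q$. By homogeneity and continuity, this is \eqref{hyper} for the regularized system.

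We now restore the index $\eps$ and let $\eps\to0$, with $n$ fixed. Since the true process stays in $\mathcal Z$, it coincides with the regularized one on $[0,t]$ with a probability tending to $1$. Hence $P^\eps_t(z,\cdot)\to P_t(z,\cdot)$ in total variation for each $z\in\mathcal Z$. By \eqref{mix}, the measures $\mu_\eps$ converge in total variation to some $p_\infty$. This measure is invariant, and \eqref{comp} and \eqref{hyper} pass to the limit for bounded functions.

Let $f=p_\infty/\gamma$. The upper bound in \eqref{comp} says that $\|f\|_{L^{p'}(\gamma)}\le C$. The lower bound, applied to $g=(f+s)^{-1/(1-\theta)}$ with $s\downarrow0$, gives $\gamma(f^{-\theta/(1-\theta)})\le C$. This proves (i), after decreasing $\theta$.

If $\|P_t\|_{2\to q}\le1$ and $g$ is bounded, then Jensen's inequality and \eqref{ent} give
$$\rho(P_tg)\le2\rho(\ln P_te^{g/2})\le\tfrac2qH(\rho|p_\infty)+\ln p_\infty(e^g).$$
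Optimizing in $g$ we get $H(\rho P_t|p_\infty)\le\frac2qH(\rho|p_\infty)$. Thus \eqref{hyper} implies \eqref{decay}.

By (i) and \eqref{ent}, $H(\rho|p_\infty)\le C(H(\rho|\gamma)+1)$. Lemma \ref{aronson} below, which passes to the limit, shows that $H(P_1(z,\cdot)|\gamma)\le C(n+|z|^2)$. Therefore
\begin{equation}\label{point}
H(P_t(z,\cdot)|p_\infty)\le C(n+|z|^2)e^{-\lambda t},\qquad z\in\mathcal Z,\ t\ge1 ,
\end{equation}
and $p_\infty$ is the only invariant law.

Finally, let $\xi(z)$ be the first coordinate of $\sum_ia_iz_i/(\sum_ia_i^2)^{1/2}$, or of $z_1$ if all the $a_i$ vanish. As $K$ is odd, $\xi(Z_t)$ is an Ornstein--Uhlenbeck process with rate $\frac12$ and invariant law $\mathcal N(0,1)$. For $\rho$ proportional to $e^\xi p_\infty$, one has $H(\rho|p_\infty)=\frac12$, and the law of $\xi$ shows that $H(\rho P_t|p_\infty)\ge\frac12e^{-t}$. This excludes $\lambda>1$.
\end{proof}

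\begin{proof}[Proof of Corollary \ref{cor}]
The entropy bound is \eqref{point} at $t=\ln(1+s)$. Pinsker's inequality and a choice of $\lambda>1/(1+\kappa)$ give $d_n((1+\kappa)\ln n)\to0$. Conversely, there is $z\in\mathcal Z$ with $|z|^2\le n/2$ and $\xi(z)\ge\sqrt n/2$. At time $(1-\kappa)\ln n$, $\xi(Z_t)$ is Gaussian with variance at most $1$ and mean at least $n^{\kappa/2}/2$.
\end{proof}

\section{The entropy estimate}\label{secent}
Let $\alpha=\frac1n\sum_jm_j$ and $\tilde m_j=m_j-\alpha$. The correlation between vorticities and positions is measured by
$$\eta=\frac1n\sum_j\tilde m_j\delta_{z_j},$$
a signed measure of total mass zero. We write $\eta_t$ when $z=Z_t$.

\subsection{Loss of memory of the vorticities}
In this subsection there is no control. The process $X_s=\sqrt{1+s}\,Z_{\ln(1+s)}$ solves \eqref{sysX} with the kernel $K_{\eps\sqrt{1+s}}$, and we denote its drift by $\tilde b$. We first need a Gaussian bound with the right dependence on the dimension. Moment estimates of this type appear in \cite{O3}.

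\begin{lem}\label{aronson}
The transition density of $X$ from $x$ to $y$ over any time interval of length $t$ is at most $(C/t)^n\exp(-|y-x|^2/(Ct))$. In particular,
\begin{equation}\label{incr}
\E\big[\exp(c|X_{r+t}-X_r|^2/t)\,\big|\,X_r\big]\le C^n .
\end{equation}
\end{lem}

\begin{proof}
We follow Davies \cite{Dav}. Norms refer to the Lebesgue measure. Let $v\in\R^{2n}$. Writing the interaction between $x_i$ and $x_j$ as a divergence in $x_j$ and integrating by parts, we get
$$\Big|\int(\tilde b\cdot v)w^2\Big|\le\frac Cn\sum_{i,j}|v_i|\int|w||\nabla_jw|\le C|v|\,\|w\|_2\|\nabla w\|_2 .$$
After conjugation by $e^{v\cdot x}$ and time reversal, the backward equation becomes $\partial_su=\frac12\Delta u+(\tilde b+v)\cdot\nabla u+(\frac12|v|^2+\tilde b\cdot v)u$. For $u\geq0$, $q\ge2$ and $w=u^{q/2}$, it follows that
$$\frac d{ds}\int u^q\le-\tfrac12\|\nabla w\|_2^2+Cq^2|v|^2\|w\|_2^2 .$$
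The Euclidean logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} implies that, for all $\sigma>0$,
$$\int w^2\ln(w^2/\|w\|_2^2)\le\sigma\|\nabla w\|_2^2-n(\ln\sigma)\|w\|_2^2 .$$
With $q(s)=2(1-s/t)^{-1/2}$ and $\sigma=q/(2q')=4t/q^2$, we obtain
$$\frac d{ds}\ln\|u\|_{q(s)}\le n\frac{q'}{q^2}\ln\frac{q^2}{4t}+Cq|v|^2 .$$
Thus $\|u_t\|_\infty\le(C/t)^{n/2}e^{C|v|^2t}\|u_0\|_2$. The adjoint equation has the same form. Composing the two bounds, the density is at most $(C/t)^ne^{C|v|^2t-v\cdot(y-x)}$, and we optimize in $v$.
\end{proof}

By \eqref{incr}, we can fix $R=R(M)\geq1$ such that
\begin{equation}\label{tailexp}
\E\exp\big(c|\xi|^21_{\{|\xi|^2>Rn/4\}}\big)\le2,
\end{equation}
both for $\xi=Z_t-e^{-t/2}Z_0$, whatever $t$ and the initial law, and for $\xi$ of law $\gamma$. We set
$$\cT(\rho)=\rho\big(|z|^21_{\{|z|^2>Rn\}}\big).$$
By \eqref{ent}, $\cT(\rho)\le C(H(\rho)+1)$.

\begin{lem}\label{forget}
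Let $\varphi\in C_c^\infty(\R^2)$ and $\ell>0$. There are $T_0,c,C$ depending on $\varphi$ and $\ell$ such that
$$\P_z(|\eta_{T_0}(\varphi)|>\ell)\le Ce^{-cn}\qquad\text{whenever }|z|^2\le Rn .$$
\end{lem}

\begin{proof}
Let $S\ge2$, $T_0=\ln(1+S)$ and $\delta\in(0,1)$. Let $(\omega_s)$ be a deterministic, piecewise constant path of signed measures on $\R^2$ with total variation at most $M$. Consider the solution of
$$\partial_s\psi+\tfrac12\Delta\psi+(K_\delta*\omega_s)\cdot\nabla\psi=0\quad\text{on }[1,S]\times\R^2,\qquad\psi_S=\varphi(\cdot/\sqrt{1+S}).$$
The drift is divergence free, and it is the divergence of a matrix bounded by $M$. For such drifts, the fundamental solution satisfies Aronson's Gaussian bounds and Nash's H\"older estimate with constants depending only on $M$ (\cite{O1}; see also \cite[Theorems 2.1 and 2.2]{QX}). Hence there is $\vartheta=\vartheta(M)\in(0,\frac12)$ such that
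\begin{equation}\label{holder}
|\psi_s(x)-\psi_s(y)|\le C\Big(\frac{|x-y|}{\sqrt{S-s}}\Big)^{2\vartheta},\qquad\|\psi_s-\psi_S\|_\infty\le C\sqrt{S-s},
\end{equation}
where $C$ depends only on $M$ and $\varphi$. Using the first bound when $|x-y|\le S-s$ and the second otherwise, we see that $\psi_s$ is bounded in $C^\vartheta$. The drift is bounded by $C/\delta$. Duhamel's formula for the heat equation, over a time $c\delta^2$ or up to $S$ if this comes first, then gives
$$\sup_s\|\nabla\psi_s\|_\infty\le C\delta^{\vartheta-1}+\tfrac12\sup_s\|\nabla\psi_s\|_\infty .$$
So $\|\nabla\psi_s\|_\infty\le C\delta^{\vartheta-1}$.

Put $\sigma=2-\vartheta/2$ and
$$\mathcal R(x)=\frac1n\sum_{i\ne j}|x_i-x_j|^{-\sigma},\qquad\omega^n_s=\frac1n\sum_jm_j\delta_{X^j_s}.$$
If $\eps\sqrt{1+S}\le\delta$, then $|K_{\eps\sqrt{1+s}}(x)-K_\delta(x)|\le\delta^{1-\vartheta/2}|x|^{-\sigma}$. We apply It\^o's formula to $\frac1n\sum_i\tilde m_i\psi_s(X^i_s)$. Since $\sum_i\tilde m_i=0$, the value at $s=1$ is controlled by \eqref{holder}, and we obtain
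\begin{align}
|\eta_{T_0}(\varphi)|\le{}&C(S-1)^{-\vartheta}\Big(1+\frac{|X_1|^2}n\Big)+\frac{C\delta^{\vartheta/2}}n\int_1^S\mathcal R(X_s)\,ds\notag\\
&+C\delta^{\vartheta-1}\int_1^S\|K_\delta*(\omega^n_s-\omega_s)\|_\infty\,ds+|\mathcal M^\omega| .\label{four}
\end{align}
Here $\mathcal M^\omega$ is the final value of a martingale with quadratic variation at most $C_{S,\delta}/n$. We make each of the four terms smaller than $\ell/4$, outside an exponentially unlikely event.

\emph{Choice of $S$.} By \eqref{incr}, for each $s$ we have $|X_s|^2\le C(1+s)n$ with probability at least $1-e^{-n}$. This handles the first term if $S$ is large.

\emph{Choice of $\delta$.} As $\sigma<2$, Sobolev's inequality in each variable $x_i$ gives $\int\mathcal Rw^2\le\frac12\|\nabla w\|_2^2+Cn\|w\|_2^2$. Since $\tilde b$ is divergence free, the Feynman--Kac propagator with potential $\mathcal R$ on $[1,S]$ has norm at most $e^{CSn}$ in $L^2(dx)$. The density of $X_1$ has $L^2$ norm at most $C^n$, and the ball $\{|x|^2\le C(1+S)n\}$ has volume at most $C_S^n$. Therefore
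$$\E\Big[\exp\Big(\int_1^S\mathcal R(X_s)\,ds\Big)1_{\{|X_S|^2\le C(1+S)n\}}\Big]\le e^{C_Sn}.$$
So $\int_1^S\mathcal R(X_s)ds\le C_Sn$ with probability at least $1-2e^{-n}$. This handles the second term if $\delta$ is small.

\emph{Choice of $\omega$.} Divide $[1,S]$ into intervals of length $\tau$, and let $\underline s$ be the grid point preceding $s$. By \eqref{incr} and Jensen's inequality, with probability at least $1-C_{S,\tau}e^{-n}$,
$$\int_1^S|X_s-X_{\underline s}|^2ds\le CS\tau n\qquad\text{and}\qquad\max_s|X_{\underline s}|^2\le C(1+S)n .$$
The measures with total variation at most $M$ and $\int|x|^2d|\omega|\le CM(1+S)$ form a totally bounded set for the dual bounded-Lipschitz norm. Fix a finite $\sqrt\tau$-net in this set, and let $\Omega$ be the set of paths which are constant between grid points and take their values in the net. The cardinality of $\Omega$ does not depend on $n$. On the above event, some $\omega\in\Omega$ makes the third term in \eqref{four} at most $C_{S,\delta}\sqrt\tau$. We fix $\tau$ small enough.

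Finally, $\P(|\mathcal M^\omega|>\ell/4)\le2e^{-cn}$ for each $\omega\in\Omega$, and a union bound concludes the proof.
\end{proof}

\subsection{Estimates on quadratic statistics}
For a function on $\R^2$, let $\|\varphi\|_*=\sup_{q\ge1}q^{-1/2}\|\varphi\|_{L^q(G)}$ be its sub-Gaussian norm. On uniformly bounded sets of functions, convergence in $L^2(G)$ implies convergence in this norm. If the $\phi_j$ are centered and $\frac1n\sum_j\|\phi_j\|_*^2\le\sigma^2$, then by Hoeffding's inequality and \eqref{ent}, the sum $\Sigma=n^{-1/2}\sum_j\phi_j(z_j)$ satisfies
\begin{equation}\label{subg}
\gamma(e^{c\Sigma^2/\sigma^2})\le2,\qquad\rho(\Sigma^2)\le C\sigma^2(H(\rho)+1).
\end{equation}

We introduce the kernel
$$F(x,y)=K_\eps(x-y)\Big(1-\frac{G(y)}{G(x)}\chi\big(\langle y\rangle|x-y|\big)\Big).$$
A radial multiple of $K$ is divergence free. Moreover, $|1-G(y)/G(x)|\le C\langle y\rangle|x-y|$ when $\langle y\rangle|x-y|\le2$. Hence
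\begin{equation}\label{F}
\dv_{G,x}F=-x\cdot K_\eps(x-y),\qquad|F(x,y)|\le C\min\big(\langle y\rangle,|x-y|^{-1}\big)\le C\langle x\rangle .
\end{equation}
Since $\sum_{i,j}z_i\cdot K_\eps(z_i-z_j)=0$, we may replace $m_j$ by $\tilde m_j$ in $U$. Thus
\begin{equation}\label{UD}
U=-\sum_i\dv_{G,z_i}D_i,\qquad D_i=\eta(F(z_i,\cdot)),\qquad|\rho(U)|\le\sqrt{I(\rho)\,\rho(|D|^2)} .
\end{equation}
The first claim of the next lemma therefore proves Proposition \ref{key}(a).

\begin{lem}\label{lemD}
One has $\rho(|D|^2)\le C(H(\rho)+1)$. For each $\kappa>0$ there is a finite set $\Phi\subset C_c^\infty(\R^2)$, depending only on $\kappa$ and $M$, such that
$$\rho(|D|^2)\le\kappa H(\rho)+C\sum_{\varphi\in\Phi}n\rho(\eta(\varphi)^2)+C\cT(\rho)+C_\kappa .$$
\end{lem}

\begin{proof}
Let $E=\{|z|^2\le Rn\}$. By \eqref{F}, $|D|^2\le C(n+|z|^2)$, so $E^c$ contributes at most $C\cT(\rho)$.

Consider a measurable family of functions $(g_x)_{x\in\R^2}$ with $\|g_x\|_\infty\le C$ and $\|g_x\|_*\le\sigma$. As $\sum_j\tilde m_j=0$, we have $\sqrt n\,\eta(g_{z_i})=\Sigma_i+O(n^{-1/2})$, where
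$$\Sigma_i=n^{-1/2}\sum_{j\ne i}\tilde m_j\big(g_{z_i}(z_j)-G(g_{z_i})\big).$$
The weights $w_i=\langle z_i\rangle^2/((R+1)n)$ have sum at most $1$ on $E$. By convexity, and by \eqref{subg} conditionally on $z_i$,
$$\gamma\Big(\exp\Big(1_E\sum_iw_i\,c\Sigma_i^2/\sigma^2\Big)\Big)\le1+\sum_i\gamma\big(w_ie^{c\Sigma_i^2/\sigma^2}\big)\le C .$$
Then \eqref{ent} gives
\begin{equation}\label{weights}
\rho\Big(1_E\sum_i\langle z_i\rangle^2\eta(g_{z_i})^2\Big)\le C\sigma^2(H(\rho)+1)+C .
\end{equation}
Taking for $g_x$ a component of $F(x,\cdot)/\langle x\rangle$ proves the first claim.

These components form a uniformly bounded family. It is relatively compact in $L^2(G)$: it depends continuously on $(x,\eps)\in\R^2\times[0,1]$ and tends to $0$ as $|x|\to\infty$, by dominated convergence. So each of them can be written $\varphi_x+g_x$, where $\varphi_x$ belongs to a finite, uniformly bounded set $\Phi\subset C_c^\infty$ and $\|g_x\|_*\le\sigma$. On $E$ we have $\sum_i\langle z_i\rangle^2\eta(\varphi_{z_i})^2\le(R+1)n\sum_{\varphi\in\Phi}\eta(\varphi)^2$. We conclude by \eqref{weights} with $\sigma$ small.
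\end{proof}

We next linearize the dynamics. The field $\bar K=K_\eps*G$ is divergence free and orthogonal to $x$, and $|\bar K|+|\nabla\bar K|\le C$. Define
\begin{gather*}
\mathcal L=\tfrac12(\Delta-x\cdot\nabla)+\alpha\bar K\cdot\nabla,\qquad\mathcal P_t=e^{t\mathcal L},\\
\mathcal B\varphi(y)=\int\nabla\varphi(x)\cdot K_\eps(x-y)\,G(dx)=\int x\cdot K_\eps(x-y)\,\varphi(x)\,G(dx).
\end{gather*}
The term $\bar K\cdot\nabla$ is skew-symmetric in $L^2(G)$. So $\mathcal P_t$ preserves $G$, it contracts centered functions by $e^{-t/2}$ in $L^2(G)$, and Gross's proof \cite{Gross} shows that it is a contraction from $L^2(G)$ to $L^{1+e^t}(G)$. Consequently,
\begin{equation}\label{subdecay}
\|\mathcal P_t\varphi-G(\varphi)\|_*\le Ce^{-t/2}\|\varphi\|_\infty .
\end{equation}
Indeed, for $2\le q\le1+e^t$ the $L^q$ norm is at most $\sqrt{q-1}\,e^{-t/2}\|\varphi\|_\infty$, and for larger $q$ the uniform bound suffices.

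Let $\phi=(\phi_j)_{j\le n}$ be a family of smooth functions whose derivatives of all positive orders are bounded. We write $\Lip(\phi)=\max_j\|\nabla\phi_j\|_\infty$, $\bar\phi=\frac1n\sum_j\phi_j$ and
$$Y(\phi)=\frac1{\sqrt n}\sum_j\big(\phi_j(z_j)-G(\phi_j)\big),\qquad(\mathsf A\phi)_j=\mathcal L\phi_j+m_j\mathcal B\bar\phi,\qquad\phi(t)=e^{t\mathsf A}\phi .$$
Synchronous coupling gives $\|\nabla\mathcal P_t\varphi\|_\infty\le e^{Ct}\|\nabla\varphi\|_\infty$. Writing $K_\eps$ as a rotated gradient and integrating by parts gives $|\nabla\mathcal B\varphi|\le|K|*(|\nabla G||\nabla\varphi|)\le C\|\nabla\varphi\|_\infty$. Hence $\phi(t)$ is well defined by Duhamel's formula, and $\Lip(\phi(t))\le e^{Ct}\Lip(\phi)$.

\begin{lem}\label{lemG}
One has $LY(\phi)=Y(\mathsf A\phi)+n^{-1/2}\Gamma_\phi$, where, for every bounded Lipschitz function $\Psi$,
$$|\rho(\Psi\Gamma_\phi)|\le C\Lip(\phi)\Big(\|\Psi\|_\infty(I(\rho)+1)+\|\nabla\Psi\|_\infty\sqrt{I(\rho)+1}\Big).$$
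\end{lem}

\begin{proof}
Let $\tilde K(x,y)=K_\eps(x-y)-\bar K(x)$, so that $b_i=\alpha\bar K(z_i)+\frac1n\sum_jm_j\tilde K(z_i,z_j)$. Since $G(\bar K\cdot\nabla\varphi)=0$ for every $\varphi$, the identity holds with
$$\Gamma_\phi=\frac1n\sum_{i,j}m_j\Big(\nabla\phi_i(z_i)\cdot\tilde K(z_i,z_j)-\int\nabla\phi_i(x)\cdot\tilde K(x,z_j)\,G(dx)\Big).$$
We may assume that $\Lip(\phi)=1$. The terms $i=j$ have a sum bounded by $C$.

We claim that $\tilde K=\dv_{G,y}\tilde F$ for a matrix with $|\tilde F(x,y)|\le C\langle x\rangle$. Let $\tilde F_0=-\chi(|x-y|)V_\eps(x-y)$ and $k=\tilde K-\dv_{G,y}\tilde F_0$. The singularities cancel, so $|k(x,y)|\le C\langle x\rangle$, and $k$ is centered in $y$. Let $(Q_t)$ be the semi-group of $\Delta-y\cdot\nabla$, which satisfies $\|\nabla Q_tg\|_\infty\le(e^{2t}-1)^{-1/2}\|g\|_\infty$. Then $\tilde F=\tilde F_0-\int_0^\infty\nabla Q_tk\,dt$ has the required properties.

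The terms $i\ne j$ thus add up to $\sum_jm_j\dv_{G,z_j}E_j$, where
$$E_j=\frac1n\sum_{i\ne j}\Big(\nabla\phi_i(z_i)\tilde F(z_i,z_j)-\int\nabla\phi_i(x)\tilde F(x,z_j)\,G(dx)\Big).$$
Since $\|\langle x\rangle\|_*<\infty$, \eqref{subg} applies conditionally on $z_j$ and gives $\sum_j\rho(|E_j|^2)\le C(H(\rho)+1)$. We integrate by parts and use the Cauchy--Schwarz inequality and $H\le I/2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}(b)}
Write $\lambda=1-3\kappa$ and let $\Phi$ be given by Lemma \ref{lemD} for the parameter $\kappa^2$. Set $v_\varphi(t)=n\rho_t(\eta(\varphi)^2)$. By \eqref{dH}, \eqref{UD} and $H\le I/2$,
\begin{equation}\label{diffineq}
H_t'+\lambda H_t\le-\frac\kappa2I_t+C_\lambda\Big(\sum_{\varphi\in\Phi}v_\varphi(t)+\cT(\rho_t)+1+\rho_t(|\beta_t|^2)\Big).
\end{equation}
We abbreviate $\mathcal E_t=e^{-t}H_0+\cC+1$. Let $\Q$ and $\P$ be the laws on $[0,T]$ of the controlled and uncontrolled processes started from $\rho_0$. By Girsanov's theorem, $H(\Q|\P)=\cC$.

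\emph{Large deviations.} With $\xi=Z_t-e^{-t/2}Z_0$, we have
$$|Z_t|^21_{\{|Z_t|^2>Rn\}}\le4|\xi|^21_{\{|\xi|^2>Rn/4\}}+4e^{-t}|Z_0|^21_{\{|Z_0|^2>Rn/4\}}.$$
Hence \eqref{tailexp} and \eqref{ent} give $\cT(\rho_t)\le C\mathcal E_t$.

Let $\varphi\in\Phi$, $\ell>0$ and $t\ge T_0$, with $T_0$ from Lemma \ref{forget}. The event $E=\{|Z_{t-T_0}|^2\le Rn,\ |\eta_t(\varphi)|>\ell\}$ satisfies $\P(E)\le Ce^{-cn}$ by the Markov property. Applying \eqref{ent} to $cn1_E$, we get
\begin{equation}\label{LD}
n\,\Q(|\eta_t(\varphi)|>\ell)\le n\Q(E)+\cT(\rho_{t-T_0})\le C_{\lambda,\ell}\,\mathcal E_t .
\end{equation}

\emph{Small deviations.} Fix $\tau\ge1$ and let $t\ge\max(\tau,T_0)$. The family $\phi_j=\tilde m_j\varphi$ has $\bar\phi=0$, so that $\phi_j(s)=\tilde m_j\mathcal P_s\varphi$. For $s\in[t-\tau,t]$, put
$$Y_s=Y(\phi(t-s))(Z_s)=\sqrt n\,\eta_s(\mathcal P_{t-s}\varphi).$$
The gradient of this function of $Z_s$ is bounded by $C_{\lambda,\tau}$. We use the truncated square
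$$\Theta(y)=n\ell^2\big(1-\cos(y/(\ell\sqrt n))\big).$$
It satisfies $|\Theta'|\le\ell\sqrt n$, $|\Theta''|\le1$ and $\Theta'(y)^2\le2\Theta(y)\le y^2$. Moreover $y^2\le3\Theta(y)$ if $|y|\le\ell\sqrt n$. With expectations taken under $\Q$, It\^o's formula gives
$$\frac d{ds}\E\Theta(Y_s)\le\E\big[n^{-1/2}\Theta'(Y_s)\Gamma_{\phi(t-s)}\big]+C_{\lambda,\tau}\big(\E[|\Theta'(Y_s)||\beta_s|]+1\big).$$
We apply Lemma \ref{lemG} with $\Psi=n^{-1/2}\Theta'(Y_s)$, which is bounded by $\ell$. Young's inequality then yields
$$\frac d{ds}\E\Theta(Y_s)\le\frac1\tau\E\Theta(Y_s)+C_{\lambda,\tau}\,\ell\,I_s+C_{\lambda,\tau,\ell}\big(1+\E|\beta_s|^2\big).$$
By \eqref{subg} and \eqref{subdecay}, $\E\Theta(Y_{t-\tau})\le C_\lambda e^{-\tau}(H_{t-\tau}+1)$. Also $Y_t^2\le3\Theta(Y_t)+C_\lambda n1_{\{|\eta_t(\varphi)|>\ell\}}$. Gronwall's lemma and \eqref{LD} give
\begin{equation}\label{vphi}
v_\varphi(t)\le C_\lambda e^{-\tau}I_{t-\tau}+C_{\lambda,\tau}\,\ell\int_{t-\tau}^tI_s\,ds+C_{\lambda,\tau,\ell}\,\mathcal E_t .
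\end{equation}
For $t<\max(\tau,T_0)$, the last term alone bounds $v_\varphi(t)$, by \eqref{subg} and \eqref{loc}.

\emph{Conclusion.} We multiply \eqref{diffineq} by $e^{\lambda t}$, insert \eqref{vphi} and integrate. Since $\lambda<1$,
$$e^{\lambda T}H_T+\Big(\frac\kappa2-C_\lambda e^{-(1-\lambda)\tau}-C_{\lambda,\tau}\,\ell\Big)\int_0^Te^{\lambda t}I_t\,dt\le C_{\lambda,\tau,\ell}\big(H_0+e^{\lambda T}(\cC+1)\big).$$
Choosing first $\tau$ large and then $\ell$ small makes the coefficient of the integral nonnegative. \qed

\section{The asymptotic rate}\label{secrate}
This section is devoted to Proposition \ref{sharp}. We only use the previous results with $\lambda=\frac12$. Errors denoted by $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $m$ and $\eps\le\eps_0$. We shall often use the following consequence of \eqref{comp}: a bounded function which is small in $L^1(\gamma)$ is small in $L^2(\mu)$, uniformly in $n$.

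For a family $\phi$, let
$$\|\phi\|^2=\frac1n\sum_j\Var_G(\phi_j),\qquad\|\nabla\phi\|^2=\frac1n\sum_jG(|\nabla\phi_j|^2),\qquad\cQ(\phi)=\int_0^\infty\|\nabla\phi(t)\|^2dt .$$
The first lemma describes the fluctuations at equilibrium. For equal vorticities on the torus, Gaussian fluctuations on finite time intervals were obtained in \cite{WZZ}.

\begin{lem}\label{clt}
One has $\cQ(\phi(T))\le\varrho_T^2\,\cQ(\phi)$ with $\varrho_T=\min(1,C(1+T)e^{-T/2})$. For fixed $T$, uniformly over families with $\Lip(\phi)$ bounded,
\begin{gather}
\big\|P_Te^{\ii Y(\phi)}-e^{-\frac12(\cQ(\phi)-\cQ(\phi(T)))}e^{\ii Y(\phi(T))}\big\|_2=o(1),\label{clt1}\\
\mu(e^{\ii Y(\phi)})=e^{-\frac12\cQ(\phi)}+o(1).\label{clt2}
\end{gather}
\end{lem}

\begin{proof}
The kernel $x\cdot K_\eps(x-y)$ is antisymmetric, and $\sup_y\int|x||K(x-y)|G(dx)<\infty$. So $\mathcal B$ is skew-symmetric and bounded on $L^2(G)$. As $\partial_t\bar\phi=(\mathcal L+\alpha\mathcal B)\bar\phi$, the variance of $\bar\phi(t)$ decays like $e^{-t}$. Duhamel's formula for each $\phi_j$ then gives $\|\phi(t)\|\le C(1+t)e^{-t/2}\|\phi\|$. Moreover,
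$$\Big|\frac d{dt}\|\phi(t)\|^2+\|\nabla\phi(t)\|^2\Big|\le C\|\phi(t)\|^2\le C\|\nabla\phi(t)\|^2 .$$
Integrating in time, we get $c\|\phi\|^2\le\cQ(\phi)\le C\|\phi\|^2$. The first claim follows, since $\cQ(\phi(T))\le\cQ(\phi)$ by definition.

Start the process from an admissible law $f_0\gamma$ with $f_0\le3$, so that $\int_0^TI_sds\le C_T$ by \eqref{loc}. Let $g(s)=\E\exp(\ii Y(\phi(T-s))(Z_s))$. By \eqref{subg}, $|\nabla Y(\phi)|^2$ differs from $\|\nabla\phi\|^2$ by $O(\sqrt{(H_s+1)/n})$ in $L^1(\rho_s)$. It\^o's formula and Lemma \ref{lemG} then give
$$g'(s)=-\tfrac12\|\nabla\phi(T-s)\|^2g(s)+O\big((I_s+1)/\sqrt n\big).$$
Thus the function in \eqref{clt1} has an integral $O(n^{-1/2})$ against every such $f_0\gamma$. Taking $f_0=1$, and $f_0$ proportional to $2+h$ with $h\in C_b^\infty$ and $|h|\le1$, we see that its norm in $L^1(\gamma)$ is $O(n^{-1/2})$. This proves \eqref{clt1}.

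We integrate \eqref{clt1} against $\mu$. The function $Y(\phi(T))$ has norm $\|\phi(T)\|$ in $L^2(\gamma)$, which tends to $0$ as $T\to\infty$, uniformly in $n$. So $\mu(e^{\ii Y(\phi(T))})\to1$ and $\cQ(\phi(T))\to0$ uniformly in $n$, and \eqref{clt2} follows.
\end{proof}

\begin{rem}\label{remvar}
Let $m_j=\pm m$ with $\sum_jm_j=0$, and $\phi_j(x)=x_1$. Then $\phi_j(t)=e^{-t/2}x_1+m_j\psi_t$, where $\psi_t=-\int_0^te^{-s/2}\mathcal P_{t-s}\bar K_1\,ds$. Hence $\cQ(\phi)=1+c_\eps m^2$, and $c_\eps$ tends to an absolute constant $c_0>0$ as $\eps\to0$. By \eqref{clt2}, $Y(\phi)$ is asymptotically $\mathcal N(0,1+c_0m^2)$ under $p_\infty$, whereas it is $\mathcal N(0,1)$ under $\gamma$. If $c_0m^2\ge1$, then $p_\infty/\gamma$ is unbounded in $L^2(\gamma)$ as $n\to\infty$.
\end{rem}

The second lemma allows us to modify the vorticities.

\begin{lem}\label{stab}
Let $m,m'\in[-M,M]^n$ have the same sum, with $\frac1n\sum_j(m_j-m_j')^2\le\delta^2$. The corresponding semi-groups satisfy
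$$\|P_Tg-P_T'g\|_{L^1(\gamma)}\le C_T\sqrt\delta\,\|g\|_\infty .$$
\end{lem}

\begin{proof}
Start both systems from the same admissible law $f_0\gamma$ with $f_0\le3$. Denote their laws at time $t$ by $\rho=f\gamma=w^2$ and $\rho'=f'\gamma=w'^2$. Put $d_j=m_j-m'_j$ and $B=b-b'$. Norms refer to the Lebesgue measure. The common part of the two generators can only increase $\int ww'$, so
$$\frac d{dt}\int ww'\ge-\sum_i\mathfrak b_i(w',w),\qquad\mathfrak b_i(v',v)=\int v'\,B_i\cdot\nabla_iv .$$
The forms $\mathfrak b_i$ are antisymmetric. In polar coordinates $(r,\vartheta)$ around $z_j$, the operator $K_\eps(z_i-z_j)\cdot\nabla_i$ equals $\zeta(r/\eps)(2\pi r^2)^{-1}\partial_\vartheta$. Subtracting from $v'$ its angular mean and using Wirtinger's inequality, we get
$$|\mathfrak b_i(v',v)|\le\delta\,\|\nabla_iv'\|_2\|\nabla_iv\|_2 .$$
Let $\Pi_i$ be the orthogonal projection on $\sqrt G$ in the variable $z_i$, and let $e_i(w)=\|\nabla_iw+z_iw/2\|_2^2$, so that $\sum_ie_i(w)=I(\rho)/4$. For $v=w-\Pi_iw$, the Gaussian Poincar\'e inequality gives $\|\nabla_iv\|_2^2\le e_i(v)+\|v\|_2^2\le2e_i(w)$. Since $\mathfrak b_i(\Pi_iw',\Pi_iw)=0$,
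$$\mathfrak b_i(w',w)=\mathfrak b_i(w'-\Pi_iw',w-\Pi_iw)+\mathfrak b_i(w',\Pi_iw)-\mathfrak b_i(w,\Pi_iw').$$
The first terms have a sum bounded by $C\delta\sqrt{I(\rho)I(\rho')}$.

For the second terms, \eqref{F} gives $B_i\cdot z_i=-\dv_{G,z_i}D^d_i$ with $D^d_i=\frac1n\sum_{j\ne i}d_jF(z_i,z_j)$. Let $\rho^{(i)}$ be obtained from $\rho$ by replacing $z_i$ with an independent variable of law $G$. Integration by parts and Jensen's inequality yield
$$|\mathfrak b_i(w',\Pi_iw)|=\tfrac12\Big|\int w'\,(B_i\cdot z_i)\,\Pi_iw\Big|\le\tfrac12\sqrt{e_i(w')\,\rho^{(i)}(|D^d_i|^2)} .$$
We have $H(\rho^{(i)})\le H(\rho)$ and $|\sum_{j\ne i}d_j|=|d_i|\le\delta\sqrt n$. So \eqref{F} and \eqref{subg}, applied for fixed $z_i$, give $\rho^{(i)}(|D^d_i|^2)\le C\delta^2(H(\rho)+1)/n$. The third terms are symmetric to the second ones.

Altogether, $\frac d{dt}\int ww'\ge-C\delta(I(\rho)+I(\rho')+1)$. By \eqref{loc}, $1-\int ww'\le C_T\delta$ at time $T$, whence $\|\rho-\rho'\|_{TV}\le C_T\sqrt\delta$. We conclude by duality, as in the proof of \eqref{clt1}.
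\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We write $g^\Lambda$ for the truncation of $g$ at the levels $\pm\Lambda$. If $\|g\|_2\le1$ and $t\ge t_1$, then $\|P_tg\|_4\le C$, so that
\begin{equation}\label{trunc}
\|P_tg-(P_tg)^\Lambda\|_2\le C/\Lambda .
\end{equation}

\emph{Step 1: reduction to finitely many species.} Divide $[-M,M]$ into $k$ equal intervals and group the indices accordingly. Merge all the groups with fewer than $n/k^3$ elements into the largest one. Let $m'_j$ be the mean of $m$ over the group of $j$. At most $n/k^2$ indices have been moved, so Lemma \ref{stab} applies with $\delta=3M/k$.

By this lemma and \eqref{mix}, $\|\mu-\mu'\|_{TV}\le C_S\sqrt\delta+Ce^{-cS}$ for every $S$. This tends to $0$ as $k\to\infty$, uniformly in $n$. For $\|g\|_2\le1$ and $h=(P_{t_1}g)^\Lambda$, it follows that
$$\Var_\mu(P_Th)\le\Var_{\mu'}(P'_Th)+\kappa_k\le N'(T)^2+2\kappa_k ,$$
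where $\kappa_k\to0$ as $k\to\infty$ for fixed $T$ and $\Lambda$. With \eqref{trunc} we get
$$N(T+t_1)\le N'(T)+\sqrt{2\kappa_k}+C/\Lambda .$$
It is therefore enough to prove the proposition for fixed $k$, with $C$ independent of $k$, when $m$ is constant on each of at most $k$ groups of size at least $n/k^3$.

In this situation, let $\mathfrak S$ be the group of permutations of the indices which preserve each group. It commutes with $P_t$ and preserves $\mu=\lim\gamma P_t$. We bound $P_T-\mu$ separately on the $\mathfrak S$-invariant functions and on their orthogonal complement $\mathcal H$ in $L^2(\mu)$.

\emph{Step 2: the space $\mathcal H$.} Every nonzero spectral subspace of $P_T^*P_T$ in $\mathcal H$ is stable under $\mathfrak S$ and contains no nonzero invariant function. It thus contains a nonzero function of the form $g-g\circ(ij)$, with $(ij)\in\mathfrak S$. So the norm of $P_T$ on $\mathcal H$ can be computed on the functions which are antisymmetric under one transposition $(ij)\in\mathfrak S$.

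Let $g\in C_b^\infty$ be such a function, with $\|g\|_2=1$, and let $h=P_tg$ with $t\ge t_1$. Write $\mu=f\gamma$. Since $I(\mu)\le C$, symmetry gives
$$\gamma(|\nabla_i\sqrt f|^2+|\nabla_j\sqrt f|^2)\le Ck^3/n .$$
The function $h^\Lambda\sqrt f$ is antisymmetric, hence centered in $(z_i,z_j)$ under $G\otimes G$. The Gaussian Poincar\'e inequality in these two variables and \eqref{trunc} give
$$\|h\|_2\le\|\nabla h\|_2+C\Lambda\sqrt{k^3/n}+C/\Lambda .$$
With $\Lambda=n^{1/4}$, we obtain $\frac d{dt}\|P_tg\|_2^2=-\|\nabla P_tg\|_2^2\le-\|P_tg\|_2^2+o(1)$. Thus $\|P_Tg\|_2\le Ce^{-T/2}+o(1)$.

\emph{Step 3: invariant functions.} Let $g$ be invariant, with $\|g\|_2\le1$, and let $u_s=P_s(P_{t_1}g)^\Lambda$. By \eqref{UD} and Lemma \ref{lemD} with $\rho=\gamma$,
$$\frac d{ds}\gamma(u_s^2)=-\gamma(|\nabla u_s|^2)+2\gamma(u_sD\cdot\nabla u_s)\le-\tfrac12\gamma(|\nabla u_s|^2)+C\Lambda^2 .$$
So for some $s\in[0,1]$, the invariant function $u=u_s$ satisfies $|u|\le\Lambda$, $\|u\|_2\le1$ and $\gamma(|\nabla u|^2)\le C\Lambda^2$. By \eqref{trunc},
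\begin{equation}\label{gu}
\Var_\mu(P_{T+t_1+1}g)^{1/2}\le\Var_\mu(P_Tu)^{1/2}+C/\Lambda .
\end{equation}

We approximate $u$ by a function of finitely many linear statistics. By Hermite expansion, $u$ is within $C\Lambda/\sqrt q$, in $L^2(\gamma)$, of an invariant polynomial of degree at most $q$. Let $\Xi$ be the vector of the statistics $|J|^{-1/2}\sum_{j\in J}h(z_j)$, where $J$ runs over the groups and $h$ over the orthonormal Hermite polynomials on $\R^2$ of degree between $1$ and $q$. The invariant polynomials of degree at most $q$ have an orthonormal basis made of normalized symmetrized products of such $h$, and its cardinality is bounded in terms of $q$ and $k$. Each element of this basis differs by $o(1)$ in $L^2(\gamma)$ from a fixed product of Hermite polynomials in the components of $\Xi$. This is classical \cite{DM}, and follows by induction on the number of factors, multiplying by one component of $\Xi$ at a time.

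Hence $u$ is close to $\mathsf p(\Xi)$, where $\mathsf p$ lies in a compact set of polynomials. We truncate $\mathsf p$ at $\pm\Lambda$, approximate the result on a large cube by a trigonometric polynomial bounded by $2\Lambda$, and approximate each $h$ in $L^2(G)$ by an element of $C_c^\infty$. For any $\kappa>0$ and $n$ large, this produces a real function
$$\tilde u=\sum_ly_l\,e^{\ii Y(\phi^l)},\qquad\|u-\tilde u\|_2\le\kappa ,$$
where the number of terms, the $|y_l|$ and the $\Lip(\phi^l)$ are bounded in terms of $\kappa$, $\Lambda$ and $k$.

Polarize $\cQ$, and put $A_{ll'}=\cQ(\phi^l,\phi^{l'})$, $A^T_{ll'}=\cQ(\phi^l(T),\phi^{l'}(T))$ and $x_l=y_le^{-\cQ(\phi^l)/2}$. By \eqref{clt1} and \eqref{clt2},
$$\Var_\mu(\tilde u)=\sum_{l,l'}x_l\overline{x_{l'}}\,(e^{A_{ll'}}-1)+o(1),\qquad\Var_\mu(P_T\tilde u)=\sum_{l,l'}x_l\overline{x_{l'}}\,(e^{A^T_{ll'}}-1)+o(1).$$
By Lemma \ref{clt}, $0\le A^T\le\varrho_T^2A$ as symmetric matrices. Since $\varrho_T\le1$, Schur's product theorem gives the same inequality for all positive entrywise powers of $A^T$ and $A$ (this is a proof of Gebelein's inequality \cite{Geb}). Therefore $\Var_\mu(P_T\tilde u)\le\varrho_T^2\Var_\mu(\tilde u)+o(1)$. With \eqref{gu},
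$$\Var_\mu(P_{T+t_1+1}g)^{1/2}\le\varrho_T+2\kappa+C/\Lambda+o(1).$$
We let $n\to\infty$, then $\kappa\to0$ and $\Lambda\to\infty$. Together with Step 2, this proves the proposition.
\end{proof}

\end{document}
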